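\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,bm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\vv}{{\bf v}}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\ii}{{\bm i}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Mfr}{M^{\rm fr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vd}{vd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
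\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\title[Affine vortices for an arbitrary action]{The moduli space of affine vortices for an arbitrary Hamiltonian action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Venugopalan and Xu proved that regular affine vortices form a smooth manifold when the group acts freely on the zero level of the moment map. We remove the hypothesis on the action altogether. For every Hamiltonian action of a compact connected Lie group, the regular affine vortices form a smooth orbifold in the compact convergence topology. We also show that every affine vortex has a limit at infinity, even if the symplectic quotient is singular, and that Ziltener's operator is Fredholm for small weights exactly when this limit has finite stabilizer.
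\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The vortex equation couples the Cauchy--Riemann equation to a gauge field. Its finite energy solutions on the plane, known as affine vortices, go back to the abelian Higgs model \cite{JT}. In symplectic geometry they occur as bubbles in the adiabatic limit of Gaio and Salamon \cite{GS}, and counting them gives the quantum Kirwan map \cite{Z2,Woo,WX,Xu2}. Any such count starts from a description of the moduli space near one of its points.

We work with a compact connected Lie group $K$, a connected Hamiltonian $K$-manifold $(X,\omega,\mu)$, and a $K$-invariant $\omega$-compatible almost complex structure $J$. An \emph{affine vortex} is a pair $\vv=(u,a)$ of a map $u:\C\to X$ with relatively compact image and a $\kk$-valued $1$-form $a$, which has finite energy and solves
\[
\overline\partial_a u=0,\qquad F_a+\mu(u)=0.
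\]
Let $M^K(\C,X)$ be the space of gauge equivalence classes, with the compact convergence topology (Definition \ref{def:cct}). A vortex is \emph{regular} if its augmented linearized operator $\cD_\vv$ is surjective on Ziltener's weighted spaces (Definition \ref{def:reg}). Under the assumption that $K$ acts freely on $\mu^{-1}(0)$, Ziltener \cite{Z2} proved that $\cD_\vv$ is Fredholm. Under the same assumption, Venugopalan and Xu \cite[Theorem 1.1]{VX} proved that the regular vortices of a class $\beta$ form a manifold of dimension $\dim X-2\dim K+2\langle c_1^K(TX),\beta\rangle$, whose topology is that of compact convergence.

In this paper nothing is assumed about the action. In particular $0$ need not be a regular value of $\mu$, and $\mu$ need not be proper. We will see that every affine vortex nevertheless has a limit $\ev_\infty(\vv)\in\mu^{-1}(0)/K$. Call $\vv$ \emph{tame} if the points of this orbit have finite stabilizer. A tame vortex has a finite automorphism group $\Aut(\vv)$, a monodromy $g_\infty$ of finite order, and a class $\beta\in H_2^K(X;{\mathbb Q})$ (Subsection \ref{ss:asymp}). Put
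\begin{equation}\label{eq:vd}
\vd(\vv)=\dim X-2\dim K+2\langle c_1^K(TX),\beta\rangle-2\age(g_\infty).
\end{equation}

\begin{theorem}\label{thm:main}
The following hold for every $(X,\omega,\mu,J)$ as above.
\begin{enumerate}
\item Regular affine vortices are tame, and they form an open subset of $M^K(\C,X)$. With the compact convergence topology this subset is a smooth orbifold, the quotient of a manifold by a locally free $K$-action. At $[\vv]$ it has dimension $\vd(\vv)$ and isotropy group $\Aut(\vv)$. The smooth structure does not depend on the Sobolev exponents, and $\ev_\infty$ is smooth.

\item The tame vortices form an open subset, on which $\beta$ and $\vd$ are locally constant. If $\vv$ is tame, regular or not, then $\cD_\vv$ is Fredholm of index $\vd(\vv)$ for all admissible weights. A neighborhood of $[\vv]$ is homeomorphic to $\kappa^{-1}(0)/\Aut(\vv)$, where $\kappa$ is a smooth equivariant map from a ball in $\ker\cD_\vv$ to $\coker\cD_\vv$ with $\kappa(0)=0$.

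\item If $\vv$ is not tame, then for every weight the range of $\cD_\vv$ has infinite codimension.
\end{enumerate}
\end{theorem}

If the action on $\mu^{-1}(0)$ is free, then $g_\infty$ and $\Aut(\vv)$ are trivial, and (a) reduces to the theorem of \cite{VX}. If $0$ is a regular value, then all vortices are tame, and (b) describes the whole moduli space. Part (c) shows that the Fredholm theory on these spaces extends no further.

The main analytic input is a removal of singularities theorem for arbitrary symplectic quotients. Write $\bar u:\C\to X/K$ for the map induced by $u$.

\begin{theorem}\label{thm:limit}
The following hold for every $(X,\omega,\mu,J)$ as above.
\begin{enumerate}
\item For each affine vortex, $\bar u(z)$ converges at a polynomial rate to a point $\ev_\infty(\vv)\in\mu^{-1}(0)/K$ as $z\to\infty$.
\item If $\vv_i\to\vv$ in the compact convergence topology, then $\bar u_i\to\bar u$ uniformly on $\C$. The map $\ev_\infty$ is continuous, and $M^K(\C,X)$ is metrizable and locally compact.
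\item The positive energies of affine vortices with image in a given compact set are bounded away from zero.
\end{enumerate}
\end{theorem}

\begin{remark}
For free actions, the limit at infinity is due to Gaio--Salamon \cite{GS} and Ziltener \cite{Z1}. Chen, Wang and Wang \cite{CWW} extended it, with the optimal rate, to compact $X$ with $0$ a regular value; see also \cite{VW} for the K\"ahler case. We know of no earlier result allowing stabilizers of positive dimension for general $J$. The cited proofs use the lower bound $|\cX_\mu|\ge c|\mu|$, which gives a scale invariant mean value inequality, and an isoperimetric inequality which needs a locally free action. Both of these tools are lost near a singular point. We replace them by an isoperimetric inequality that holds near every orbit of $\mu^{-1}(0)$ (Lemma \ref{lem:iso}) and an induction on scales (Lemma \ref{lem:osc}). This is needed even to study tame vortices, because one must exclude that a nearby vortex reaches the singular locus at a small cost of energy.
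\end{remark}

\begin{remark}
We do not construct a local model at vortices that are not tame. Such vortices exist and behave differently. The gauged $O(3)$ sigma model of Schroers \cite{Sch} is the case of $S^1$ acting on $S^2$, with $\mu$ vanishing at a pole. The flux of its solitons varies in an interval at constant energy, so the terms $\beta$ and $g_\infty$ of \eqref{eq:vd} have no locally constant analogue. We also do not treat vortices on the half plane.
\end{remark}

In algebraic geometry, orbifold quotients are covered by Woodward's construction of the quantum Kirwan map \cite{Woo} and by the classification in \cite{VW}. The age term in \eqref{eq:vd} is the one familiar from orbifold Gromov--Witten theory \cite{CR}. It also occurs for vortices with cylindrical ends \cite{CW}, and the construction of further moduli spaces for regular values is announced in \cite{CWW}. The symplectic constructions with affine vortices in \cite{Xu1,Xu2} assume a free action. We use Ziltener's norm and his splitting of the linearized operator. From \cite{VX} we take the plan of the proof: upgrade compact convergence to convergence in norm, and then pass to Coulomb gauge.

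Section \ref{s:prelim} fixes notation and states the decay estimates. Section \ref{s:main} deduces Theorem \ref{thm:main} from four propositions. The decay estimates are proved in Section \ref{s:decay}, and the four propositions in Sections \ref{s:fred}--\ref{s:coul}.

\section{Preliminaries}\label{s:prelim}

Let $\dim X=2n$, $\dim K=m$ and $\g=\kk\otimes\C$. Identify $\kk$ with its dual by an invariant inner product. Our conventions are
\[
L_x\eta=\cX_\eta(x)=\tfrac{d}{d\nu}\big|_{\nu=0}e^{\nu\eta}x,\qquad \omega(\cX_\eta,\cdot)=d\langle\mu,\eta\rangle .
\]
We use the metric $\omega(\cdot,J\cdot)$, its Levi-Civita connection $\nabla$, and the induced distance $\bar d$ on $X/K$. Then $L_x^*=d\mu(x)J$. The complex linear extension $\LL_x:\g\to T_xX$ of $L_x$ has adjoint
\[
\LL_x^*\xi=L_x^*\xi+\ii\,d\mu(x)\xi .
\]
It is injective if $\mu(x)=0$ and the stabilizer $K_x$ is finite. We write $z=s+\ii t=e^{\tau+\ii\theta}$. The closed disk of radius $R$ about $z$ is $B(z,R)$, and $B_R=B(0,R)$, $C_R=\{|z|\ge R\}$.

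\subsection{Symplectic vortices}

For $\vv=(u,a)$ with $a=\phi\,ds+\psi\,dt$, set
\[
d_au=du+L_ua=v_s\,ds+v_t\,dt,\qquad F_a=\partial_s\psi-\partial_t\phi+[\phi,\psi].
\]
A \emph{vortex} is a smooth solution of
\begin{equation}\label{eq:vortex}
v_s+Jv_t=0,\qquad F_a+\mu(u)=0 .
\end{equation}
Its energy density is $e=|v_s|^2+|\mu(u)|^2$, and $E(\vv;\Omega)=\int_\Omega e$. Gauge transformations act by $g\cdot(u,a)=(gu,\Ad_ga-dg\,g^{-1})$, and $\Aut(\vv)$ is the group of those fixing $\vv$.

\begin{defn}[\cite{VX}]\label{def:cct}
A sequence of affine vortices $\vv_i$ converges to $\vv$ in the \emph{compact convergence topology} (c.c.t.) if the images lie in one compact set, the energies converge to that of $\vv$, and $g_i\cdot\vv_i\to\vv$ in $C^\infty_{\rm loc}$ for some gauge transformations $g_i$.
\end{defn}

For each $\vv$ on $\C$ there is a unique gauge transformation $g$ with $g(0)=1$ such that the connection of $\rad(\vv):=g\cdot\vv$ has no radial component. The map $\rad$ is continuous in $C^\infty_{\rm loc}$ and commutes with constant gauge transformations. Let $\Mfr$ be the set of affine vortices in this \emph{radial gauge}, with convergence as in Definition \ref{def:cct} but with $g_i=1$. Then
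\[
M^K(\C,X)=\Mfr/K,
\]
and the stabilizer of $\vv\in\Mfr$ in $K$ is $\Aut(\vv)$.

\subsection{Linearized operators}

The form $a$ defines metric connections $\nabla^a$ on $u^*TX$ and on the trivial bundles $\kk$ and $\g$, namely $\nabla^a\xi=\nabla\xi+\nabla_\xi\cX_a$ and $\nabla^ah=d_ah=dh+[a,h]$. From now on $\nabla_s,\nabla_t$ denote their components. If $T$ is an equivariant tensor on $X$, then $\nabla^a(T(u))=(\nabla_{d_au}T)(u)$. In particular this derivative is $O(e^{1/2})$.

A deformation of $\vv$ is a pair $\bxi=(\xi,\alpha)$, where $\xi$ is a section of $u^*TX$ and $\alpha=\eta\,ds+\zeta\,dt$. We identify $\alpha$ with the $\g$-valued function $\eta+\ii\zeta$. The augmented linearized operator of \cite[(2.5)]{VX} then reads
\begin{equation}\label{eq:D}
\cD_\vv(\xi,\alpha)=\Big(\nabla_s\xi+J\nabla_t\xi+(\nabla_\xi J)v_t+\LL_u\alpha,\ \ (\nabla_s-\ii\nabla_t)\alpha+\LL_u^*\xi\Big).
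\end{equation}
The first entry and the imaginary part of the second are the linearization of \eqref{eq:vortex}. The real part of the second entry vanishes when
\begin{equation}\label{eq:coulomb}
\nabla_s\eta+\nabla_t\zeta+L_u^*\xi=0,
\end{equation}
and we then say that $\bxi$ is in \emph{Coulomb gauge}.

\subsection{Asymptotic behavior}\label{ss:asymp}

\begin{prop}\label{prop:decay}
For each compact invariant set $Z\subset X$ there are $\epsilon,c,C>0$ with the following properties.
\begin{enumerate}
\item Let $R_0\ge4$, and let $\vv$ be a vortex on $C_{R_0}$ with image in $Z$ and energy at most $\epsilon$. Then $\bar u$ has a limit $\bar u(\infty)\in\mu^{-1}(0)/K$, and
\[
E(\vv;C_R)+\sup_{z\in C_R}\bar d\big(\bar u(z),\bar u(\infty)\big)\le C(R_0/R)^c\qquad(R\ge2R_0).
\]
\item An affine vortex with image in $Z$ and energy at most $\epsilon$ has zero energy.
\end{enumerate}
\end{prop}

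\begin{proof}[Proof of Theorem \ref{thm:limit}]
Parts (a) and (c) are immediate from the proposition. If $\vv_i\to\vv$, choose $R_0\geq 4$ with $E(\vv;C_{R_0})<\epsilon$. Since the total energies converge, the same inequality holds for $\vv_i$ when $i$ is large. So the decay is uniform in $i$, and $\bar u_i\to\bar u$ uniformly.

It follows that convergence in $\Mfr$ is convergence for the metric
\[
d_0(\vv,\vv')+\sup_\C\bar d(\bar u,\bar u')+|E(\vv;\C)-E(\vv';\C)|,
\]
where $d_0$ is a $K$-invariant metric for $C^\infty_{\rm loc}$ convergence. Hence $\Mfr$ and $\Mfr/K$ are metrizable.

Finally, consider a small closed ball about $\vv$ in $\Mfr$. Its elements have images in one compact set and small energy on a fixed $C_{R_0}$. By Lemma \ref{lem:mean} below their energy densities are uniformly bounded. In radial gauge
\[
a(z)=-\Big(\int_0^1\nu\,\mu(u(\nu z))\,d\nu\Big)(s\,dt-t\,ds),
\]
so the maps $u$ are locally uniformly Lipschitz. Elliptic bootstrapping in the first equation of \eqref{eq:vortex} gives uniform $C^\infty_{\rm loc}$ bounds. Thus every sequence in the ball has a $C^\infty_{\rm loc}$ convergent subsequence. The energies converge too, by the uniform decay. So the ball is compact.
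\end{proof}

Now let $\vv$ be tame, let $x$ be a point of the limit orbit, and let $\Gamma=K_x$. Let $S$ be a small $\Gamma$-invariant slice through $x$, orthogonal to $Kx$ at $x$. The map $K\times S\to U:=KS$ is a covering with deck group $\Gamma$. For large $R$ we have $u(C_R)\subset U$. So on the universal cover of $C_R$ we can write $u=k\sigma$, with $k$ in $K$, $\sigma$ in $S$, and
\begin{equation}\label{eq:mono}
k(\tau,\theta+2\pi)=k(\tau,\theta)g_\infty,\qquad \sigma(\tau,\theta+2\pi)=g_\infty^{-1}\sigma(\tau,\theta)
\end{equation}
for some $g_\infty\in\Gamma$. Moreover $\sigma\to x$ as $\tau\to\infty$. We call $g_\infty$ the \emph{monodromy} and denote its order by $r$. We call $k^{-1}\cdot\vv=(\sigma,b)$ the \emph{slice gauge}. Since $T_yX=T_yS\oplus L_y\kk$ for $y\in S$,
\begin{equation}\label{eq:slice}
|d\sigma|+|b|\le Ce^{1/2}.
\end{equation}

The group $\Gamma$ acts unitarily on $V=(\LL_x\g)^\perp\subset T_xX$. If the eigenvalues of $g_\infty$ on $V$ are $e^{2\pi\ii\vartheta_j}$ with $0\le\vartheta_j<1$, then $\age(g_\infty):=\sum_j\vartheta_j$. After pulling back by $w\mapsto w^r$, the map $k$ is single valued. It is the clutching function of a $K$-bundle over ${\mathbb P}^1$, and $u$ extends to a continuous section of the associated bundle with fibre $X$. We define $\beta$ to be $1/r$ times the equivariant homology class of this section.

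Suppose $k'$ is another map with constant monodromy for which $k'^{-1}u$ converges. Since $\Gamma$ is finite, $k^{-1}k'$ converges to a constant. So $k'$ gives the same $\beta$, and the same $(x,g_\infty)$ up to conjugation. An automorphism of $\vv$ is parallel, hence determined by its value at one point of $C_R$, where the stabilizer of $u$ is finite. Thus $\Aut(\vv)$ is finite.

\begin{prop}\label{prop:sharp}
Let $\vv_i\to\vv$ in $\Mfr$ with $\vv$ tame, and let $0<\gamma'<1/r$ and $p>2$. There are $R,C$ such that for all large $i$ we have $u_i(C_R)\subset U$, the relations \eqref{eq:mono} hold for $\vv_i$ with the same $g_\infty$, and the energy density $e_i$ of $\vv_i$ satisfies
\[
e_i(z)^{1/2}+\|\nabla^{a_i}d_{a_i}u_i\|_{L^p(B(z,1))}\le C|z|^{-1-\gamma'}\qquad(z\in C_R).
\]
\end{prop}

This applies in particular to the constant sequence. The rate for a single vortex is that of \cite{Z1,CWW}.

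\subsection{Weighted Sobolev spaces}

Fix a smooth function $\rho\ge1$ on $\C$ that equals $|z|$ near infinity. Let $\|f\|_{L^{p,\delta}}=\|\rho^\delta f\|_{L^p}$. Let $W^{l,p,\delta}$ be the space of sections whose $\nabla^a$-derivatives of order at most $l$ lie in $L^{p,\delta}$. A \emph{weight} is a pair $(p,\delta)$ with
\[
p>2,\qquad\gamma:=\delta-1+\tfrac2p>0 .
\]
It is \emph{admissible} for a tame vortex if $\gamma<1/r$. In that case $e^{1/2}\in L^{p,\delta}$ by Proposition \ref{prop:sharp}. For $r=1$ the admissible weights are those with $1-\frac2p<\delta<2-\frac2p$, which is the range of \cite{Z2}.

For any weight, H\"older's inequality gives $L^{p,\delta}\subset L^2$. It also gives a dense inclusion $L^{p,\delta}\subset L^{p',\delta'}$ when $p'\le p$ and $\gamma'<\gamma$. The Sobolev inequality, applied to $|f|$, embeds $W^{1,p,\delta}$ in the space $C^0_b$ of bounded continuous sections. We also use the Morrey--Hardy inequality (\cite[Proposition 91]{Z2}, \cite[Lemma 2.12]{VX}). It says that a function with $df\in L^{p,\delta}$ has a limit $f(\infty)$, and
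\begin{equation}\label{eq:hardy}
\sup_\C\rho^\gamma|f-f(\infty)|+\|f-f(\infty)\|_{L^{p,\delta-1}}\le C\|df\|_{L^{p,\delta}} .
\end{equation}
It holds equally on $C_R$ and on its finite covers.

Let $\cB_\vv^{p,\delta}$ be the Banach space of $W^{1,p}_{\rm loc}$ deformations for which Ziltener's norm
\[
\|(\xi,\alpha)\|=\|\xi\|_{L^\infty}+\|\nabla^a\xi\|_{L^{p,\delta}}+\|\LL_u^*\xi\|_{L^{p,\delta}}+\|\alpha\|_{W^{1,p,\delta}}
\]
is finite, and let $\cE_\vv^{p,\delta}=L^{p,\delta}(u^*TX\oplus\g)$. We omit the superscripts when the weight is fixed.

\begin{defn}\label{def:reg}
An affine vortex is \emph{regular} if $\cD_\vv(\cB_\vv^{p,\delta})\supset\cE_\vv^{p,\delta}$ for at least one weight.
\end{defn}

In \cite{VX} this is required for all weights with $\delta<1$. For free actions the two definitions agree, by Lemma \ref{lem:weights} below.

\section{Proof of Main Theorem}\label{s:main}

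We begin with the two linear statements.

\begin{prop}\label{prop:fred}
Let $\vv$ be tame and $(p,\delta)$ admissible. Then $\cD_\vv:\cB_\vv\to\cE_\vv$ is Fredholm of index $\vd(\vv)$, and
\[
\cL=d_a^{\,*}d_a+L_u^*L_u:W^{2,p,\delta}(\kk)\to L^{p,\delta}(\kk)
\]
is an isomorphism.
\end{prop}

\begin{prop}\label{prop:nonfred}
If $\vv$ is not tame, then for every weight the subspace $\cE_\vv\cap\cD_\vv(\cB_\vv)$ has infinite codimension in $\cE_\vv$.
\end{prop}

Proposition \ref{prop:nonfred} is part (c) of Theorem \ref{thm:main}. It also shows that regular vortices are tame.

\begin{lemma}\label{lem:weights}
If $\vv$ is regular, then $\cD_\vv$ is onto for every admissible weight.
\end{lemma}

\begin{proof}
Let $(p,\delta)$ be as in Definition \ref{def:reg} and let $(p_1,\delta_1)$ be admissible. Choose an admissible $(p_2,\delta_2)$ with $p_2\le\min(p,p_1)$ and $\gamma_2<\min(\gamma,\gamma_1)$. For this weight the range of $\cD_\vv$ is closed and contains the dense subspace $\cE_\vv^{p,\delta}$, so $\cD_\vv$ is onto. The kernel for $(p_1,\delta_1)$ is contained in the kernel for $(p_2,\delta_2)$, and the two indices agree. Hence the cokernel for $(p_1,\delta_1)$ vanishes.
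\end{proof}

\subsection{Constructing the local charts}

Fix a tame $\vv\in\Mfr$, a point $x$ of its limit orbit, and an admissible weight. Write $A=\Aut(\vv)$.

Near $Kx$ the map $\mu$ is a submersion. Together with an equivariant retraction onto $\mu^{-1}(0)$, it identifies a neighborhood of $Kx$ equivariantly with an open subset of $\mu^{-1}(0)\times\kk$. Let $\exp$ be the exponential map of an invariant metric on $X$ that is a product metric there. For $y$ near $Kx$ and small $\xi\in T_yX$ we then have
\begin{equation}\label{eq:mulinear}
\mu(\exp_y\xi)=\mu(y)+d\mu(y)\xi .
\end{equation}
For small $\bxi=(\xi,\alpha)\in\cB_\vv$ put $\exp_\vv\bxi=(u',a')=(\exp_u\xi,a+\alpha)$. The chain rule gives
\begin{equation}\label{eq:chain}
d_{a'}u'=E_1(u,\xi)\,d_au+E_2(u,\xi)\,\nabla^a\xi+L_{u'}\alpha,
\end{equation}
where $E_1,E_2$ are smooth, equivariant, and equal to the identity at $\xi=0$.

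We also fix smooth equivariant complex linear isomorphisms $\Psi(y,\xi):T_yX\to T_{y'}X$, where $y'=\exp_y\xi$ and $\xi$ is small, such that
\begin{equation}\label{eq:Psi}
\Psi(y,0)={\rm Id},\qquad\LL_{y'}^*\Psi(y,\xi)=\LL_y^*\quad\text{for $y$ near $Kx$}.
\end{equation}
To obtain them, take the parallel transport $\Pi$ of an invariant complex linear connection, and add $\LL_{y'}(\LL_{y'}^*\LL_{y'})^{-1}(\LL_y^*-\LL_{y'}^*\Pi)$ multiplied by an invariant cutoff function of $y$.

Define an $A$-equivariant map from a neighborhood of $0\in\cB_\vv$ to $\cE_\vv$ by
\[
\cF(\bxi)=\Big(\Psi(u,\xi)^{-1}(v_s'+Jv_t'),\ \ \nabla_s\eta+\nabla_t\zeta+L_u^*\xi+\ii\big(F_{a'}+\mu(u')\big)\Big).
\]
This map is smooth. Indeed, since $u$ has relatively compact image, substituting $\xi$ into a smooth function of $(u,\xi)$ is a smooth operation on $C_b^0$. By \eqref{eq:chain}, the first entry is a sum of such functions multiplied by $d_au$, $\nabla^a\xi$ or $\alpha$, all of which lie in $L^{p,\delta}$. In the second entry,
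\[
F_{a'}+\mu(u')=\nabla_s\zeta-\nabla_t\eta+[\eta,\zeta]+\mu(u')-\mu(u),
\]
and $\mu(u')-\mu(u)=d\mu(u)\xi$ outside a compact set by \eqref{eq:mulinear}. We have $\cF(0)=0$ and $d\cF(0)=\cD_\vv$.

The equation $\cF(\bxi)=0$ is an elliptic system, consisting of a Cauchy--Riemann equation for $u'$ and an equation for $(d+d^*)\alpha$. By the usual bootstrapping \cite[Appendix B]{MS}, its $W^{1,p}_{\rm loc}$ solutions are smooth, and $W^{1,p}_{\rm loc}$ convergence of solutions implies $C^\infty_{\rm loc}$ convergence. Moreover $d_{a'}u'$ and $\mu(u')$ depend continuously on $\bxi$ in $L^{p,\delta}\subset L^2$. Hence $\bxi\mapsto\rad(\exp_\vv\bxi)$ is a continuous map $\cF^{-1}(0)\to\Mfr$. The next two propositions control its image and its fibres.

\begin{prop}\label{prop:norm}
If $\vv_i\to\vv$ in $\Mfr$, then for large $i$ the vortex $\vv_i$ is tame and has the same $\beta$ and $\vd$ as $\vv$. It is gauge equivalent to $\exp_\vv\bxi_i$, where $\bxi_i$ is smooth and $\bxi_i\to0$ in $\cB_\vv$.
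\end{prop}

\begin{prop}\label{prop:coul}\hfill
\begin{enumerate}
\item Let $\bxi_i\to0$ in $\cB_\vv$. For large $i$ there are $h_i\in W^{2,p,\delta}(\kk)$ such that $e^{h_i}\cdot\exp_\vv\bxi_i=\exp_\vv\bxi_i'$, where $\bxi_i'$ is in Coulomb gauge and $\bxi'_i\to0$ in $\cB_\vv$.
\item There is $\epsilon>0$ with the following property. If $\bxi,\bxi'$ are smooth, in Coulomb gauge and of norm less than $\epsilon$, and if $g\cdot\exp_\vv\bxi=\exp_\vv\bxi'$, then $g\in A$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
It remains to construct the local model. Choose $A$-invariant complements of the kernel and the range of $\cD_\vv$. The implicit function theorem gives an invariant closed ball $W\subset\ker\cD_\vv$ about $0$, a smooth equivariant embedding $w\mapsto\bxi_w=w+O(|w|^2)$ of $W$ into $\cB_\vv$, and a smooth equivariant map $\kappa:W\to\coker\cD_\vv$, such that the zeros of $\cF$ near $0$ are exactly the $\bxi_w$ with $\kappa(w)=0$. Consider the continuous $K$-equivariant map
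\begin{equation}\label{eq:chart}
\Phi:K\times_A\kappa^{-1}(0)\to\Mfr,\qquad[k,w]\mapsto k\cdot\rad(\exp_\vv\bxi_w).
\end{equation}

Suppose $\Phi[k,w]=\Phi[k',w']$. Then $\exp_\vv\bxi_w$ is taken to $\exp_\vv\bxi_{w'}$ by a gauge transformation $g$ with $g(0)=k'^{-1}k$. If $W$ is small, Proposition \ref{prop:coul}(b) gives $g\in A$, so $[k,w]=[k',w']$. Thus $\Phi$ is injective. Its domain is compact, so it is a homeomorphism onto its image.

If $\vv_i\to\vv$, then by Propositions \ref{prop:norm} and \ref{prop:coul}(a), $\vv_i$ is eventually gauge equivalent to $\exp_\vv\bxi_i'$ with $\cF(\bxi_i')=0$ and $\bxi_i'\to0$. The gauge transformation is smooth, because it relates two smooth connections. So $\vv_i$ lies in the image of $\Phi$. As $\Mfr$ is metrizable, this image contains a neighborhood of $K\vv$. After replacing $W$ by a smaller open ball, $\Phi$ is a homeomorphism onto an open set. Dividing by $K$ gives the statement.
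\end{proof}

\subsection{Openness of the regular locus}

Suppose $\vv$ is regular, and let $\vv'=\exp_\vv\bxi$ be a vortex with $\|\bxi\|$ small. Let $\Psi=\Psi(u,\xi)$ act on the first components of deformations. For $(\hat\xi,\hat\alpha)\in\cB_\vv$, both
\[
\nabla^{a'}(\Psi\hat\xi)-\Psi\nabla^a\hat\xi\qquad\text{and}\qquad(\nabla_{\Psi\hat\xi}J)v_t'-\Psi(\nabla_{\hat\xi}J)v_t
\]
are bounded pointwise by $C(|\nabla^a\xi|+|\alpha|+|\xi||d_au|)\,|\hat\xi|$. Also $\Psi^{-1}\LL_{u'}-\LL_u$ and $\LL_{u'}^*\Psi-\LL_u^*$ are $O(|\xi|)$, and the latter has support in a fixed compact set by \eqref{eq:Psi}. Therefore $\Psi$ maps $\cB_\vv$ into $\cB_{\vv'}$. Since $\Psi$ is complex linear, the first order terms of $\Psi^{-1}\cD_{\vv'}\Psi-\cD_\vv$ cancel, and
\[
\|\Psi^{-1}\cD_{\vv'}\Psi-\cD_\vv\|_{\cB_\vv\to\cE_\vv}\le C\|\bxi\| .
\]
By Lemma \ref{lem:weights} the operator $\cD_\vv$ is onto, and surjectivity is an open condition. So $\vv'$ is regular. In view of the chart \eqref{eq:chart}, the regular locus is open.

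\subsection{Constructing transition functions}

At a regular vortex the cokernel vanishes, so \eqref{eq:chart} is a chart whose domain is the manifold $K\times_AW$, of dimension $m+\vd(\vv)$. We compare such charts by means of the maps
\[
\ev_z:\Mfr\to X,\qquad(u,a)\mapsto u(z),
\]
which involve no choices. Each $\ev_z\circ\Phi$ is smooth, since parallel transport from $0$ to $z$ depends smoothly on $\alpha\in C^0$.

\begin{lemma}\label{lem:imm}
After shrinking $W$, there are $z_1,\dots,z_N\in\C$ such that $(\ev_{z_1},\dots,\ev_{z_N})\circ\Phi$ is an immersion.
\end{lemma}

\begin{proof}
By equivariance and finite dimensionality, it suffices to show that a tangent vector $(h_0,(\xi,\alpha))\in\kk\oplus\ker\cD_\vv$ at $[1,0]$ is zero if it is killed by every $\ev_z\circ\Phi$. The corresponding variation of the vortex in radial gauge is $(\xi+L_uh,\alpha-d_ah)$. Here $h$ is the smooth function with $h(0)=h_0$ for which $\alpha-d_ah$ has no radial component.

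By assumption $\xi+L_uh=0$. The linearized curvature equation then gives $d_a(\alpha-d_ah)=0$. Integrating along rays from the origin, we find $\alpha=d_ah$. Near infinity $h=-(L_u^*L_u)^{-1}L_u^*\xi$, so $h\in L^{p,\delta}$, and hence $h\in W^{2,p,\delta}$. Now \eqref{eq:coulomb} reads $\cL h=0$. By Proposition \ref{prop:fred} we get $h=0$, so $h_0$, $\xi$ and $\alpha$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Take two charts $\Phi,\Phi'$ as in Lemma \ref{lem:imm}, possibly built from different centers, weights and auxiliary choices. Let $\ev:\Mfr\to X^N$ be the evaluation at the union of their two finite sets of points. Both charts are homeomorphisms onto open subsets of $\Mfr$. So near any common point, $\ev\circ\Phi$ and $\ev\circ\Phi'$ are smooth embeddings with the same image. Hence $\Phi^{-1}\circ\Phi'$ is smooth.

The regular part of $\Mfr$ is therefore a smooth manifold, independently of all choices. The group $K$ acts smoothly on it with the finite stabilizers $\Aut(\vv)$. The quotient is an orbifold with charts $W/A$.

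Finally, by \eqref{eq:slice} and \eqref{eq:hardy}, the section $k^{-1}\xi$ has a limit $\xi(\infty)\in T_xX$ in the slice gauge, and this limit is a bounded linear function of $\bxi\in\cB_\vv$. So on $W$ the map $\ev_\infty$ has the smooth lift $w\mapsto\exp_x(\xi_w(\infty))\in\mu^{-1}(0)$.
\end{proof}

\section{Proof of Propositions \ref{prop:decay} and \ref{prop:sharp}}\label{s:decay}

In this section all vortices take values in a compact invariant set $Z$, and constants may depend on $Z$.

\subsection{The energy density}

The first lemma is a computation of Gaio and Salamon \cite{GS}. We repeat it to show where the stabilizers enter.

\begin{lemma}\label{lem:mean}
There are $\epsilon_0,C>0$ such that a vortex on $B(z,1)$ with energy $E\le\epsilon_0$ satisfies $e(z)\le CE$. If all points of $Z$ have finite stabilizer, then for every $R$ a vortex on $B(z,R)$ with energy $E\le\epsilon_0$ satisfies $e(z)\le CE/R^2$.
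\end{lemma}

\begin{proof}
We have $\nabla_sv_t-\nabla_tv_s=L_uF_a=-L_u\mu(u)$. Together with $v_t=Jv_s$ this gives
\begin{equation}\label{eq:CR}
\nabla_sv_s+\nabla_tv_t=JL_u\mu(u)+Q(v_s),\qquad\nabla_sv_s+J\nabla_tv_s=JL_u\mu(u)+Q'(v_s),
\end{equation}
where $Q,Q'$ are equivariant quadratic tensors. The commutator $[\nabla_s,\nabla_t]$ is $O(|v_s|^2+|\mu(u)|)$. Write $\Delta_a=\nabla_s^2+\nabla_t^2$. From $\nabla_s\mu(u)=d\mu(u)v_s$, its analogue for $t$, and the identity
\[
\Delta_av_s=\nabla_s(\nabla_sv_s+\nabla_tv_t)+\nabla_t(\nabla_tv_s-\nabla_sv_t)+[\nabla_t,\nabla_s]v_t,
\]
we obtain
\begin{align*}
\Delta_a\mu(u)&=L_u^*L_u\mu(u)+O(|v_s|^2),\\
\Delta_av_s&=\LL_u\LL_u^*v_s+O\big(|\mu(u)||v_s|+|v_s||\nabla^av_s|+|v_s|^3\big).
\end{align*}
The term $|\nabla^av_s|^2$ in $\frac12\Delta e$ absorbs the error that involves $\nabla^av_s$. Hence
\[
\tfrac12\Delta e\ge|L_u\mu(u)|^2-C\big(|\mu(u)||v_s|^2+|v_s|^4\big).
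\]
In general this gives $\Delta e\ge-C(e+e^2)$. If the stabilizers are finite, then $|L_u\mu(u)|\ge c|\mu(u)|$ and it gives $\Delta e\ge-Ce^2$. Now apply the mean value inequality \cite[Theorem 1.1]{Weh}: if $f\ge0$ satisfies $\Delta f\ge-A_1f-A_2f^2$ on $B(z,R)$, and $A_2\int f$ is below a universal constant, then $f(z)\le C(A_1+R^{-2})\int f$.
\end{proof}

\subsection{An isoperimetric inequality}

An orbit $O\subset\mu^{-1}(0)$ is isotropic. The radial homotopy operator of an invariant tubular neighborhood of $O$ therefore gives an invariant $1$-form $\lambda$ with $d\lambda=\omega$ which vanishes at the points of $O$. The function $\lambda(\cX_\eta)+\langle\mu,\eta\rangle$ has zero differential and vanishes on $O$, so
\begin{equation}\label{eq:lambda}
\lambda(\cX_\eta)=-\langle\mu,\eta\rangle .
\end{equation}
For a vortex with values in the domain of $\lambda$, the energy identity \cite[Proposition 3.1]{CGS} takes the form
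\begin{equation}\label{eq:stokes}
e\,ds\wedge dt=u^*\omega-d\langle\mu(u),a\rangle=d\big(\lambda(d_au)\big).
\end{equation}

Choose a finite family $\Lambda$ of such forms whose domains cover $Z\cap\mu^{-1}(0)$. Choose $\rho_0>0$ smaller than the injectivity radius along $Z$. Say that $\lambda$ \emph{covers} a set $Y\subset Z$ if its domain contains the $\rho_0$-neighborhood of $Y$. By compactness we can take $\rho_0$ so small that the following holds: every $Y\subset Z$ which has $\bar d$-diameter at most $\rho_0$, and contains a point with $|\mu|\le\rho_0$, is covered by some $\lambda\in\Lambda$.

For a counterclockwise circle $\Sigma$ in the domain of a vortex, let $\ell(\Sigma)=\int_\Sigma|v_s|\,|dz|$ be its twisted length.

\begin{lemma}\label{lem:iso}
There are $\ell_0,C>0$ with the following property. If $\ell(\Sigma)\le\ell_0$ and $\lambda\in\Lambda$ covers $u(\Sigma)$, then ${\mathcal A}(\Sigma)=\int_\Sigma\lambda(d_au)$ does not depend on the choice of $\lambda$, and
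\[
|{\mathcal A}(\Sigma)|\le C\Big(\ell(\Sigma)^2+\min_\Sigma|\mu(u)|\Big).
\]
\end{lemma}

\begin{proof}
We first fix two constants. For $y\in Z$ and small $\eta\in\kk$, the curve $\nu\mapsto e^{\nu\eta}y$, $0\le\nu\le1$, has constant speed $|L_y\eta|$. In normal coordinates at $y$ its acceleration is at most $C|\eta||L_y\eta|$. So there is $\eta_0>0$ such that
\begin{equation}\label{eq:yorke}
{\rm dist}(y,e^\eta y)\ge\tfrac12|L_y\eta|\qquad(y\in Z,\ |\eta|\le\eta_0).
\end{equation}
This is the mechanism of Yorke's bound on periods \cite{Yor}. Next, by compactness of $K$ and the pigeonhole principle, there is $N_0$ such that each $k\in K$ has a power $k^N=e^\eta$ with $1\le N\le N_0$ and $|\eta|\le\eta_0$. Put $\ell_0=\rho_0/(3N_0)$.

Cut $\Sigma$ open at a point where $|\mu(u)|$ is smallest, and gauge away the connection along the resulting arc. Then $u$ becomes a path $c$ of length $\ell=\ell(\Sigma)$ from a point $y$ to a point $ky$, and $\int_\Sigma\lambda(d_au)=\int_c\lambda$. Choose $N$ and $\eta$ for this $k$. The paths $c,kc,\dots,k^{N-1}c$ join up to a path of length $N\ell$ from $y$ to $e^\eta y$. By \eqref{eq:yorke}, $|L_y\eta|\le2N\ell$.

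Returning to $y$ along $\nu\mapsto e^{(1-\nu)\eta}y$, we get a loop of length at most $3N\ell\le\rho_0$. Its geodesic cone from $y$ is a disk in the domain of $\lambda$, with symplectic area ${\mathfrak a}=O(\ell^2)$. By \eqref{eq:lambda}, the integral of $\lambda$ over the return path is $\langle\mu(y),\eta\rangle$. Since $\lambda$ is invariant, Stokes' theorem gives
\[
N\int_c\lambda={\mathfrak a}-\langle\mu(y),\eta\rangle .
\]
The right side does not involve $\lambda$, and it satisfies the asserted bound.
\end{proof}

Suppose a vortex has small energy $E'$ on an annulus with radii $R$ and $2R$, whose image is covered by some $\lambda\in\Lambda$. By Fubini's theorem the annulus contains a concentric circle $\Sigma$ with $\int_\Sigma e\,|dz|\le E'/R$. We call such a circle \emph{good}. It satisfies $\ell(\Sigma)^2\le4\pi E'$ and $\min_\Sigma|\mu(u)|\le\sqrt{E'}/R$. Hence
\begin{equation}\label{eq:good}
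|{\mathcal A}(\Sigma)|\le C\big(E'+\sqrt{E'}/R\big)\le C_*\big(E'+R^{-2}\big).
\end{equation}
Put $q=C_*/(C_*+1)<1$.

\subsection{Small energy implies small oscillation}

\begin{lemma}\label{lem:osc}
There are $\epsilon_1,C_1>0$ such that for every integer $N\ge0$ and every vortex on $B(z_0,2^{N+2})$ with energy $E\le\epsilon_1$,
\[
\bar d\big(\bar u(z),\bar u(z_0)\big)\le C_1E^{1/4}\qquad\text{for }z\in B(z_0,2^N).
\]
\end{lemma}

\begin{proof}
Take $\epsilon_1\le\min(\epsilon_0,1)$. By Lemma \ref{lem:mean}, $e\le CE$ on $B(z_0,2^{N+2}-1)$. This proves the case $N=0$. We argue by induction on $N$, and fix $C_1$ and $\epsilon_1$ at the end.

The statement for $N-1$ applies at every point of $B(z_0,2^{N+1})$. Using it four times along each radius, we see that the image of this disk has $\bar d$-diameter at most $8C_1E^{1/4}$. Also $|\mu(u(z_0))|\le CE^{1/2}$. So if $\epsilon_1$ is small in terms of $C_1$, one form $\lambda\in\Lambda$ covers $u(B(z_0,2^{N+1}))$.

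Fix $z\in B(z_0,2^N)$, and let $E_j=E(\vv;B(z,2^j))$ for $0\le j\le N$. For $j<N$, take a good circle about $z$ with radius between $2^j$ and $2^{j+1}$. Then \eqref{eq:stokes} and \eqref{eq:good} give
\[
E_j\le C_*(E_{j+1}-E_j+4^{-j}).
\]
As in Widman's hole filling argument \cite{Wid}, this means $E_j\le qE_{j+1}+4^{-j}$. Therefore
\begin{equation}\label{eq:hole}
E_j\le q^{N-j}E+2\cdot4^{-j}.
\end{equation}
Since also $E_j\le E$, we get $E_j^{1/2}\le q^{(N-j)/2}E^{1/2}+2\cdot2^{-j/2}E^{1/4}$. Hence $\sum_jE_j^{1/2}\le CE^{1/4}$.

The function $f=\bar d(\bar u(\cdot),\bar u(z_0))$ is locally Lipschitz, with $|df|\le e^{1/2}$. Let $f_j(z)$ be its mean over $B(z,2^j)$. The bound $e\le CE$ gives $|f(z)-f_0(z)|\le CE^{1/2}$. The scale invariant Poincar\'e inequality gives
\[
|f_{j-1}(z)-f_j(z)|\le CE_j^{1/2},\qquad|f_N(z)-f_N(z_0)|\le CE^{1/2}.
\]
Adding these estimates for $z$ and for $z_0$, and using $f(z_0)=0$, we obtain $f(z)\le C_2E^{1/4}$. The constant $C_2$ depends on neither $N$ nor $C_1$. So the induction closes if we first choose $C_1\ge C_2$, large enough for the case $N=0$, and then choose $\epsilon_1$.
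\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
For (b), let $N\to\infty$ in \eqref{eq:hole}. This gives $E_j\le2\cdot4^{-j}$ for all $j$. As $E_j$ is nondecreasing, the energy vanishes.

For (a), put $R_j=2^jR_0$ and $T_j=E(\vv;C_{R_j})$. For $j\ge1$ let $\Omega_j=\{R_j\le|z|\le R_{j+2}\}$. Choose $N\geq 0$ with $2^{N+2}\le R_{j-1}<2^{N+3}$. The disks of radius $2^{N+2}$ centered in $\Omega_j$ lie in $C_{R_{j-1}}$. Any two points of $\Omega_j$ are joined within $\Omega_j$ by a bounded number of steps of length at most $2^N$. So Lemmas \ref{lem:osc} and \ref{lem:mean} give
\begin{equation}\label{eq:diam}
{\rm diam}\,\bar u(\Omega_j)\le CT_{j-1}^{1/4},\qquad\sup_{\Omega_j}|\mu(u)|\le CT_{j-1}^{1/2}.
\end{equation}
If $\epsilon$ is small, each $u(\Omega_j)$ is therefore covered by a form in $\Lambda$.

Let $\Sigma_j$ be a good circle with radius between $R_j$ and $R_{j+1}$. By \eqref{eq:stokes} on $\Omega_j$, the energy between $\Sigma_j$ and $\Sigma_{j+1}$ is ${\mathcal A}(\Sigma_{j+1})-{\mathcal A}(\Sigma_j)$. These differences telescope, because ${\mathcal A}$ does not depend on $\lambda$. Moreover ${\mathcal A}(\Sigma_j)\to0$ by \eqref{eq:good}. Thus
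\[
T_{j+1}\le-{\mathcal A}(\Sigma_j)\le C_*(T_j-T_{j+1}+4^{-j}).
\]
So $T_{j+1}\le qT_j+4^{-j}$, and $T_j$ decays geometrically with uniform constants. The proposition follows by summing \eqref{eq:diam} over $j$.
\end{proof}

\subsection{The rate for tame vortices}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Fix $\nu>0$ with $(1+\nu)^4r\le1/\gamma'$. Shrink $S$ so that the points of the compact set $\overline U$ have finite stabilizer, a form $\lambda$ as in \eqref{eq:lambda} is defined near $\overline U$, and the following two conditions hold. First,
\[
|\xi|\le(1+\nu)|\xi+L_y\eta|\qquad(y\in S,\ \xi\in T_yS,\ \eta\in\kk).
\]
This is possible because $S$ is orthogonal to the orbit at $x$. Second, every loop in $S$ of length $\ell$ satisfies $|\oint\lambda|\le(1+\nu)\ell^2/4\pi$. This is possible by the isoperimetric inequality in $\C^n$, applied in a Darboux chart that is unitary at $x$.

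By Theorem \ref{thm:limit}(b) there is $R_0$ such that $u_i(C_{R_0})\subset U$ for all large $i$. Choose the lifts $(k_i,\sigma_i)$ so that they converge to $(k,\sigma)$ at one point. They then converge in $C^\infty_{\rm loc}$, so they have monodromy $g_\infty$ for large $i$.

Drop the index $i$. Let $E(R)=E(\vv;C_R)$ and $v_\theta=d_au(\partial_\theta)$. Since the energy is finite, there is a sequence of circles tending to infinity whose twisted lengths tend to $0$. So \eqref{eq:stokes}, written in the slice gauge, gives
\[
E(R)=-\int_0^{2\pi}\Big(\lambda(\partial_\theta\sigma)-\langle\mu(\sigma),b(\partial_\theta)\rangle\Big)d\theta ,
\]
where the integral is taken at radius $R$. Over $0\le\theta\le2\pi r$ the path $\sigma$ is a closed loop. Its length is at most $(1+\nu)r\int_0^{2\pi}|v_\theta|\,d\theta$. Therefore
\[
\Big|\int_0^{2\pi}\lambda(\partial_\theta\sigma)\,d\theta\Big|\le(1+\nu)^3\,\frac r2\int_0^{2\pi}|v_\theta|^2d\theta .
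\]
By \eqref{eq:slice}, the other integrand is at most $CR^{-1}(|v_\theta|^2+R^2|\mu(u)|^2)$. On the other hand,
\[
-RE'(R)=\int_0^{2\pi}\big(|v_\theta|^2+R^2|\mu(u)|^2\big)d\theta .
\]
So $2\gamma'E(R)\le-RE'(R)$ beyond a radius that is independent of $i$. This gives $E(R)\le CR^{-2\gamma'}$. The second part of Lemma \ref{lem:mean}, with $Z=\overline U$ and on the disk $B(z,|z|/2)$, now yields the bound on $e^{1/2}$.

In the slice gauge and in a unitary frame of $TX$ over $S$, the connection form of $\nabla^a$ is bounded, by \eqref{eq:slice}. So the second equation in \eqref{eq:CR} takes the form $(\partial_s+\ii\partial_t)v_s=O(e^{1/2})$. The interior $L^p$ estimate for $\overline\partial$ gives $\|\nabla^av_s\|_{L^p(B(z,1))}\le C\sup_{B(z,2)}e^{1/2}$. Since $v_t=Jv_s$, this completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:fred}}\label{s:fred}

\subsection{Operators with a mass term}

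Let $M$ be a smooth bounded field of Hermitian endomorphisms of $\g$ with $M\ge c>0$. On pairs of $\g$-valued functions, consider the operator
\[
{\mathcal T}(f,\alpha)=\big(Mf+(\nabla_s-\ii\nabla_t)\alpha,\ \ M\alpha+(\nabla_s+\ii\nabla_t)f\big).
\]

\begin{lemma}\label{lem:mass}
For a tame vortex and any weight, ${\mathcal T}:W^{1,p,\delta}\to L^{p,\delta}$ and $\cL:W^{2,p,\delta}\to L^{p,\delta}$ are isomorphisms.
\end{lemma}

\begin{proof}
Let $P$ be either operator, and let $l$ be its order. By Lemma \ref{lem:mean} the energy density is bounded, and hence so are $F_a$ and $\nabla^aF_a$. In the radial gauge centered at any point $z$, the form $a$ is therefore bounded in $C^1(B(z,2))$, uniformly in $z$. So we have the uniform elliptic estimate
\begin{equation}\label{eq:local}
\|f\|_{W^{l,p}(B(z,1))}\le C\big(\|Pf\|_{L^p(B(z,2))}+\|f\|_{L^2(B(z,2))}\big),
\end{equation}
and the same estimate with $p$ replaced by $2$.

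We claim that ${\rm Re}\langle Pf,f\rangle_{L^2}\ge c\|f\|_{L^2}^2$ for $f\in W^{l,2}$. For ${\mathcal T}$ this holds because its first order part is formally skew-adjoint. For $\cL$ the left side is $\|d_af\|_{L^2}^2+\|L_uf\|_{L^2}^2$. Here $|L_uf|\ge c|f|$ on some $C_R$, and the norm of $f$ on $B_R$ is controlled by the Poincar\'e inequality for $|f|$ on $B_{2R}$. This proves the claim. The same estimates hold for the formal adjoint of $P$. Hence $P:W^{l,2}\to L^2$ is bijective.

To pass to weighted spaces we use the method of Combes and Thomas \cite{CT}. Let $\chi$ be a bounded Lipschitz function with $|d\chi|\le\nu$. Then ${\rm Re}\langle Pf,e^{2\chi}f\rangle_{L^2}\ge(c-C\nu)\|e^\chi f\|_{L^2}^2$. So for a small fixed $\nu$ we have $\|e^\chi f\|_{L^2}\le C\|e^\chi Pf\|_{L^2}$. Take $\chi=-\nu\min(|\cdot-z|,N)$ and let $N\to\infty$. With H\"older's inequality and \eqref{eq:local}, this gives
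\[
\|f\|_{W^{l,p}(B(z,1))}^p\le C\int_\C e^{-p\nu|z-z'|/2}\,|Pf(z')|^p\,ds'dt' .
\]
Multiply by $\rho(z)^{p\delta}$ and integrate over $z$. We get $\|f\|_{W^{l,p,\delta}}\le C\|Pf\|_{L^{p,\delta}}$ whenever $f\in W^{l,2}$ and $Pf\in L^{p,\delta}$. Since $L^{p,\delta}\subset L^2$ and $W^{l,p,\delta}\subset W^{l,2}$, the lemma follows.
\end{proof}

\subsection{Proof of the Fredholm result}

We may assume $n>m$. Otherwise replace $X$ by $X\times\C$, with the trivial action on $\C$. This adds $2$ to $\vd$, and it adds to $\cD_\vv$ a summand $\overline\partial$ whose real index is $2$, by the computation below with $d_j=0$.

For large $R$, the map $\LL_u$ is injective on $C_R$. Write its polar decomposition as $\LL_u=\Theta M$, where $M=(\LL_u^*\LL_u)^{1/2}$. Extend $M$ over $\C$ as a positive Hermitian field. The space of unitary $m$-frames in $\C^n$ is simply connected, so $\Theta$ extends to an isometric embedding $\g\to u^*TX$ over $\C$. Let $H$ be the orthogonal complement of its image, and write $\xi=y+\Theta f$ with $y\in H$. Near infinity $\LL_u^*\xi=Mf$. There $\Theta$ and the projection to $H$ come from equivariant tensors on $U$, so their covariant derivatives are $O(e^{1/2})$ and lie in $L^{p,\delta}$.

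Over $S$, trivialize the bundle $(\LL\g)^\perp$ unitarily and $\Gamma$-equivariantly, with fibre $V$. In the slice gauge, sections of $H$ near infinity become $V$-valued functions with $y(\tau,\theta+2\pi)=g_\infty^{-1}y(\tau,\theta)$. By \eqref{eq:slice}, the connection induced on $H$ by $\nabla^a$ differs there from the trivial connection by $O(e^{1/2})$. Let $\nabla^H$ be any unitary connection on $H$ that equals this trivial connection near infinity. Then the norm on $\cB_\vv$ is equivalent to
\[
\|y\|_{L^\infty}+\|\nabla^Hy\|_{L^{p,\delta}}+\|f\|_{W^{1,p,\delta}}+\|\alpha\|_{W^{1,p,\delta}} .
\]
By \eqref{eq:D}, and after reordering its components, $\cD_\vv$ is the sum of
\[
\big(\nabla^H_s+J\nabla^H_t\big)\oplus{\mathcal T}
\]
and an operator of order zero with coefficients in $L^{p,\delta}$. The latter operator is compact. Indeed $\cB_\vv\subset C^0_b$, so it is a norm limit of operators with compactly supported coefficients, and these are compact by Rellich's theorem. In view of Lemma \ref{lem:mass}, it remains to study the operator on $H$.

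Let $w_j$ be an orthonormal eigenbasis of $V$, with $g_\infty w_j=e^{2\pi\ii\vartheta_j}w_j$. For any numbers $d_j\in\vartheta_j+{\mathbb Z}$, the sections $e^{-\ii d_j\theta}w_j$ form a unitary frame of $H$ near infinity. Choose the $d_j$ so that this frame extends over $\C$. On the $r$-fold cover ${\mathbb P}^1$ used to define $\beta$, the $j$-th line bundle then has degree $rd_j$. The summand $\g$ has degree zero, because its clutching function $\Ad_k$ has determinant $1$. Hence
\begin{equation}\label{eq:deg}
\sum_jd_j=\langle c_1^K(TX),\beta\rangle .
\end{equation}
Choose $\nabla^H$ diagonal in this frame, so that on the $j$-th line bundle the operator is $\rho^{-d_j}(\partial_s+\ii\partial_t)\rho^{d_j}$.

In the coordinates $(\tau,\theta)$, the condition $\nabla^Hy\in L^{p,\delta}$ says that $e^{\gamma\tau}$ times the cylindrical derivative of $y$ lies in $L^p$. By \eqref{eq:hardy} on the $r$-fold cover, the domain of the $j$-th operator is the cylindrical space $W^{1,p}$ with weight $e^{\gamma\tau}$, plus a copy of $\C$ if $\vartheta_j=0$. The extra copy records the limit at infinity.

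We use the theorem of Lockhart and McOwen \cite{LM}. For a Cauchy--Riemann operator that is translation invariant on a cylindrical end, it gives the Fredholm property for the weight $e^{\gamma\tau}$, provided no solution of the form $e^{\nu\tau}y(\theta)$ has ${\rm Re}\,\nu=-\gamma$. Here the condition reads $\gamma\notin\vartheta_j+{\mathbb Z}$. It holds because $r\vartheta_j\in{\mathbb Z}$ and $0<\gamma<1/r$.

By Liouville's theorem, the kernel on the cylindrical space is spanned by the functions $\rho^{-d_j}z^l$ with $0\le l<d_j-\gamma$. The dual of the cokernel is spanned by the functions $\rho^{d_j}z^l$ with $0\le l<\gamma-d_j-1$. So the complex index on the cylindrical space is $\lfloor d_j\rfloor+1$ if $\vartheta_j>0$, and $d_j$ if $\vartheta_j=0$. On the full domain it is $d_j-\vartheta_j+1$ in both cases. By \eqref{eq:deg}, the real index of $\cD_\vv$ is
\[
2\sum_{j=1}^{n-m}(d_j-\vartheta_j+1)=\vd(\vv).\qquad\qed
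\]

\section{Proof of Proposition \ref{prop:nonfred}}\label{s:nonfred}

Let $x$ lie in the limit orbit, and let $\eta_0\in\kk$ be a unit vector with $\cX_{\eta_0}(x)=0$. Suppose that the codimension is finite. We will contradict this by testing the linearized curvature equation in the direction $\eta_0$, on large disks far from the origin.

For $(\xi,\alpha)\in\cB_\vv$, the function $|\xi|$ has a limit at infinity, by \eqref{eq:hardy}. By polarization, $\lim\langle\xi,\xi'\rangle$ is a semidefinite form on $\cB_\vv$. Its rank is at most $2n$, so its null space has finite codimension. On the null space, \eqref{eq:hardy} gives
\begin{equation}\label{eq:null}
|\xi|\le C\rho^{-\gamma}\|(\xi,\alpha)\| .
\end{equation}
Let $\cB_0$ consist of the elements $\bxi$ of the null space with $\cD_\vv\bxi\in\cE_\vv$. It is a Banach space in the graph norm, and $\cD_\vv(\cB_0)$ has a finite dimensional complement $F\subset\cE_\vv$. By the open mapping theorem, each $f\in\cE_\vv$ can be written as
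\begin{equation}\label{eq:solve}
f=\cD_\vv\bxi+f',\qquad\bxi\in\cB_0,\quad f'\in F,\quad\|\bxi\|+\|f'\|\le C\|f\| .
\end{equation}

Fix $\ell\ge1$. Below, $C$ does not depend on $\ell$, while $C_\ell$ may. For large $R$, the annulus $R\le|z|\le2R$ contains at least $R^2/C_\ell$ disjoint disks of radius $\ell+1$. One of them carries energy at most $C_\ell R^{-2}$. So by Lemma \ref{lem:mean} there are points $z_j\to\infty$ such that $e^{1/2}\le C_\ell/|z_j|$ on $B^j:=B(z_j,\ell)$. On $B^j$ we use a radial gauge centered at $z_j$ in which $u(z_j)\to x$. Then
\begin{equation}\label{eq:flat}
\sup_{B^j}\big(|a|+|d_au|\big)\le C_\ell/|z_j|,\qquad\sup_{B^j}|\cX_{\eta_0}(u)|\to0 .
\end{equation}

Choose a nonzero real function $\chi\in C^\infty_0({\rm Int}\,B_1)$ with mean zero, and put $\chi_j(z)=\chi((z-z_j)/\ell)$. Apply \eqref{eq:solve} to $f_j=(0,\ii\chi_j\eta_0)$. For large $j$ the norm of $f_j$ is at most $C\ell^{2/p}|z_j|^\delta$. Using \eqref{eq:null} and $\delta-\gamma=1-\frac2p$, we see that the resulting $\bxi_j=(\xi_j,\alpha_j)$ satisfies
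\begin{equation}\label{eq:bounds}
\|\alpha_j\|_{L^p(B^j)}+\|\nabla^a\xi_j\|_{L^p(B^j)}\le C\ell^{2/p},\qquad\sup_{B^j}|\xi_j|\le C_\ell|z_j|^{1-2/p}.
\end{equation}
Also $\|f_j'\|_{L^p(B^j)}\to0$, because $|z_j|^{-\delta}f_j'$ is bounded in the finite dimensional space $F$.

Pair the imaginary part of the second component of \eqref{eq:solve} with $\chi_j\eta_0$, and integrate by parts. This gives
\[
\int\chi_j^2\le\int|\alpha_j|\,|d_a(\chi_j\eta_0)|+\Big|\int\chi_j\varphi_j\Big|+o(1),\qquad\varphi_j=\omega\big(\cX_{\eta_0}(u),\xi_j\big).
\]
Differentiating $\varphi_j$ covariantly, we find
\[
|d\varphi_j|\le C|\cX_{\eta_0}(u)||\nabla^a\xi_j|+C\big(|d_au|+|a|\big)|\xi_j| .
\]
By \eqref{eq:flat} and \eqref{eq:bounds}, this tends to $0$ in $L^p(B^j)$. Since $\chi_j$ has mean zero, the Poincar\'e inequality gives $\int\chi_j\varphi_j\to0$. Now let $j\to\infty$ and use H\"older's inequality. We obtain
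\[
\ell^2\int\chi^2\le C\,\ell^{2/p}\cdot\ell^{1-2/p}=C\ell .
\]
This is false for large $\ell$. \qed

\section{Proof of Proposition \ref{prop:norm}}\label{s:norm}

We apply two gauge transformations to $\vv_i$. Fix $\gamma'\in(\gamma,1/r)$ and a large radius $R$.

\subsection{Uniform convergence}

As in the proof of Proposition \ref{prop:sharp}, write $u_i=k_i\sigma_i$ and $u=k\sigma$ over $C_R$. The lifts converge in $C^\infty_{\rm loc}$ and have the same monodromy. So $kk_i^{-1}$ is single valued on $C_R$, and it tends to $1$ in $C^\infty_{\rm loc}$. By cutting off its logarithm on $R\le|z|\le R+1$, we obtain a gauge transformation of $\C$. After applying it, we still have $\vv_i\to\vv$ in $C^\infty_{\rm loc}$, and now $u_i=k\sigma_i$ on $C_{R+1}$.

The group $\Gamma$ fixes $x$, so a point of $S$ whose orbit is close to $Kx$ is itself close to $x$. Theorem \ref{thm:limit}(b) therefore implies that $\sigma_i\to\sigma$ uniformly. Hence $u_i\to u$ uniformly on $\C$.

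The map $S\to X/K$ has finite fibres and $\bar u_i$ has a limit. So $\sigma_i$ converges at infinity to a point $x_i\in S$, which is fixed by $g_\infty$, and $x_i\to x$. Thus $\vv_i$ is tame, with monodromy $g_\infty$. The age is the same at $x_i$ as at $x$, since the multiplicities of the eigenvalues of $g_\infty$ are locally constant along its fixed set. The sections over ${\mathbb P}^1$ that define the classes of $\vv_i$ and $\vv$ are uniformly close, hence homotopic. This proves the assertions about $\beta$ and $\vd$.

\subsection{Convergence in norm}

The second gauge transformation is the pointwise gauge fixing of \cite[Lemma 6.2]{VX}. Let $y$ be near $Kx$ and $y'$ near $y$. Since $L_y^*L_y$ is invertible, there is a unique small $h(y,y')\in\kk$ with $L_y^*\exp_y^{-1}(e^{h(y,y')}y')=0$. It depends smoothly on $(y,y')$ and vanishes on the diagonal. Apply the gauge transformation $e^{\chi h(u,u_i)}$, where the cutoff function $\chi$ vanishes on $B_{R+1}$ and equals $1$ on $C_{R+2}$. We obtain $\vv_i=\exp_\vv(\xi_i,\alpha_i)$, where $\xi_i\to0$ uniformly, $(\xi_i,\alpha_i)\to0$ in $C^\infty_{\rm loc}$, and
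\begin{equation}\label{eq:pointwise}
L_u^*\xi_i=0\quad\text{on }C_{R+2}.
\end{equation}

Differentiating \eqref{eq:pointwise} gives $L_u^*\nabla^a\xi_i=-(\nabla_{d_au}L^*)\xi_i$. So applying $L_u^*E_2^{-1}$ to \eqref{eq:chain} yields
\[
\big(L_u^*E_2^{-1}L_{u_i}\big)\alpha_i=L_u^*E_2^{-1}\big(d_{a_i}u_i-E_1d_au\big)+(\nabla_{d_au}L^*)\xi_i .
\]
The operator on the left is close to $L_u^*L_u$, so it is invertible. Therefore, on $C_{R+2}$,
\[
\alpha_i=Q_1(u,\xi_i)\,d_au+Q_2(u,\xi_i)\,d_{a_i}u_i
\]
with smooth equivariant $Q_1,Q_2$. By this formula and \eqref{eq:chain},
\[
|\alpha_i|+|\nabla^a\xi_i|\le C\big(e^{1/2}+e_i^{1/2}\big).
\]
Differentiating the formula, and using $\nabla^{a_i}-\nabla^a=O(|\alpha_i|)$, we also get
\[
|\nabla^a\alpha_i|\le C\big(|\nabla^ad_au|+|\nabla^{a_i}d_{a_i}u_i|+e+e_i\big).
\]
Finally, \eqref{eq:pointwise} and \eqref{eq:mulinear} give $|\LL_u^*\xi_i|=|\mu(u_i)-\mu(u)|\le e^{1/2}+e_i^{1/2}$.

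By Proposition \ref{prop:sharp}, the four quantities just estimated have $L^p$ norm at most $C|z|^{-1-\gamma'}$ on each disk $B(z,1)$ near infinity, uniformly in $i$. Summing $p$-th powers over a lattice of disks, we see that their $L^{p,\delta}$ norms on $C_{R'}$ are at most $C(R')^{\gamma-\gamma'}$. This tends to $0$ as $R'\to\infty$. On each $B_{R'}$ they tend to $0$ as $i\to\infty$. Hence $\|(\xi_i,\alpha_i)\|\to0$. \qed

\section{Proof of Proposition \ref{prop:coul}}\label{s:coul}

For small $h$ and $\xi$ we can write
\[
\exp_y^{-1}(e^h\exp_y\xi)=\xi+Q(y,\xi,h)h,
\]
where $Q$ is smooth and equivariant and $Q(y,0,0)=L_y$. With $T(x)=(e^x-1)/x$, we then have $e^h\cdot\exp_\vv(\xi,\alpha)=\exp_\vv(\xi',\alpha')$, where
\begin{equation}\label{eq:action}
\xi'=\xi+Q(u,\xi,h)h,\qquad\alpha'=\Ad_{e^h}\alpha-T(\ad h)\,d_ah .
\end{equation}
These formulas define a smooth map from a neighborhood of the origin in $W^{2,p,\delta}(\kk)\times\cB_\vv$ to $\cB_\vv$. To see this, argue as for $\cF$. The variables $\xi,h,d_ah,\alpha$ lie in $C_b^0$. Each term that has to be estimated in $L^{p,\delta}$ is either a term of $\|\bxi\|$ itself, or a smooth function of these variables multiplied by one of $h$, $d_ah$, $\nabla^ad_ah$, $\alpha$, $\nabla^a\alpha$, $\nabla^a\xi$, $d_au$.

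Let $G(h,\bxi)\in L^{p,\delta}(\kk)$ be the left side of \eqref{eq:coulomb}, evaluated on $(\xi',\alpha')$. Then $G$ is smooth, $G(0,0)=0$, and $\partial_hG(0,0)=\cL$. This operator is invertible by Lemma \ref{lem:mass}. By the implicit function theorem, for each small $\bxi$ the equation $G(h,\bxi)=0$ has exactly one solution $h$ in a fixed neighborhood of $0$, and this solution depends continuously on $\bxi$. This proves (a).

Suppose (b) fails. Then there are $\bxi_i,\bxi_i'\to0$ in Coulomb gauge and $g_i\notin A$ with $g_i\cdot\exp_\vv\bxi_i=\exp_\vv\bxi_i'$. Embed $K$ in a unitary group. The relation between the two connections reads
\[
d_ag_i:=dg_i+[a,g_i]=g_i\alpha_i-\alpha_i'g_i .
\]
So $d_ag_i\to0$ both uniformly and in $L^{p,\delta}$. A subsequence of the $g_i$ therefore converges locally uniformly, and its limit $g$ lies in $A$. Replacing $g_i$ by $g^{-1}g_i$ and $\bxi_i'$ by $g^{-1}\bxi_i'$, we may assume that $g=1$. The gradient of the function $|g_i-1|$ is bounded by $|d_ag_i|$. So \eqref{eq:hardy} shows that $g_i\to1$ uniformly on $\C$. Thus $g_i=e^{h_i}$ with $h_i\to0$ uniformly, and \eqref{eq:action} applies.

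On some $C_R$, the operator $L_u^*Q(u,\xi_i,h_i)$ has a uniformly bounded inverse. The first formula in \eqref{eq:action} gives $|h_i|\le C(|L_u^*\xi_i|+|L_u^*\xi_i'|)$ there. Hence $h_i\to0$ in $L^{p,\delta}$. The second formula gives
\[
d_ah_i=T(\ad h_i)^{-1}\big(\Ad_{e^{h_i}}\alpha_i-\alpha_i'\big).
\]
This tends to $0$ in $L^{p,\delta}\cap C_b^0$, and after differentiating once we see that it tends to $0$ in $W^{1,p,\delta}$. So $h_i\to0$ in $W^{2,p,\delta}$. Both $h=0$ and $h=h_i$ solve $G(h,\bxi_i)=0$. By uniqueness, $h_i=0$ for large $i$. Then $g_i\in A$, which is a contradiction. \qed

\end{document}
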